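\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Os}{\mathscr O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\g}{\mathfrak g}
\newcommand{\f}{\mathfrak f}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fo}{\mathfrak o}
\DeclareMathOperator{\Ind}{Ind}
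\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title[Simple twisted function algebras]{The simple twisted function algebras of affine algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the structure of the simple algebra $\Os(G)_J$ attached to a minimal Hopf $2$-cocycle $J$ for a complex affine algebraic group $G$. For connected solvable $G$, we prove Gelaki's normal form conjecture: $\Os(G)_J$ is a quantum differential algebra of McConnell type. If only $G^\circ$ is assumed solvable, the algebras that occur are exactly the matrix algebras over the simple algebras of this type. For arbitrary $G$ the global normal form fails, but we show that it holds \'etale locally. Namely, $\Os(G)_J$ and its modules localize to a quasi-affine homogeneous space of $G$, and the resulting sheaf has the normal form on open cells of a finite Galois cover. It follows that the birational form of the conjecture holds for every $G$, up to matrices and the action of a finite group.
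\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hopf $2$-cocycle $J$ for a complex affine algebraic group $G$ deforms $\Os(G)$ into a noncommutative $G$-torsor, the one-sided twisted function algebra $\Os(G)_J$. Gelaki proved that this algebra is simple exactly when $J$ is {\bf minimal}, and that every primitive quotient of any $\Os(G)_J$ is a simple algebra of the same kind \cite[Theorems~3.2 and~3.4]{G3}. The basic ring-theoretic problem is therefore to say which simple algebras arise. It is posed in \cite[Question~6.1(1)]{G1} and again in \cite[Question~4.24]{G3}. Finite groups give matrix algebras, tori give quantum tori, and unipotent groups give Weyl algebras \cite[Theorem~4.7]{G1}. Connected nilpotent groups give certain crossed products \cite[Theorem~4.12]{G1}, and groups with toral identity component are treated in \cite{G2}.

A conjectural answer for {\bf connected solvable} groups is proposed in \cite{G3}. It involves the algebras $A(\Lambda,\eta;V,\ell,\omega)$ generated by elements $X^\lambda$, indexed by a lattice $\Lambda$, and elements $P_v$, depending linearly on $v\in V$, with relations
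\begin{equation}\label{eq:family}
X^\lambda X^\mu=\eta(\lambda,\mu)X^{\lambda+\mu},\qquad
[P_v,X^\lambda]=\ell(v)(\lambda)X^\lambda,\qquad
[P_v,P_w]=\omega(v,w).
\end{equation}
For $\eta=1$ they go back to McConnell \cite{M1,M2}. The data are called jointly nondegenerate when the algebra is simple. Conjecture~5.6 of \cite{G3} predicts that $\Os(G)_J$ has this form whenever $G$ is connected solvable and $J$ is minimal. Both this statement and its birational version were proved there for $\dim R_u(G)\le1$. Our first theorem settles the conjecture.

\begin{theorem}\label{thm:solvable}
Let $J$ be a minimal Hopf $2$-cocycle for $G$, and assume that $G^\circ$ is solvable. Then
\[
\Os(G)_J\cong M_s\bigl(A(\Lambda,\eta;V,\ell,\omega)\bigr)
\]
for some $s\ge1$ and jointly nondegenerate data with $\rank\Lambda+\dim V=\dim G$. Every such algebra occurs. If $G$ is connected, then $s=1$, $\Lambda=X(G)$, $\dim V=\dim R_u(G)$, and $\eta$ may be taken to be the restriction of $J$ to the characters of $G$.
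\end{theorem}

Thus connected solvable groups produce exactly the same simple algebras as connected commutative groups. This is no longer true for nonsolvable groups: the ring of differential operators on $\GL_n$ is a simple twisted function algebra, and it has no such normal form if $n\ge2$ (Example~\ref{ex:GLn}). Our main theorem shows that for {\bf every} $G$ the normal form still holds locally.

\begin{theorem}\label{thm:main}
Let $J$ be a minimal Hopf $2$-cocycle for an affine algebraic group $G$. There are a closed subgroup $Q\subseteq G$, with $Q^\circ$ solvable and $Y:=G/Q$ connected and quasi-affine, and a $G$-equivariant quasi-coherent sheaf of algebras $\cA$ on $Y$, such that the following hold:
\begin{enumerate}
\item $H^0(Y,\cA)=\Os(G)_J$, and taking global sections is an equivalence from quasi-coherent $\cA$-modules to $\Os(G)_J$-modules.
\item The finite Galois cover $\widetilde Y:=G^\circ/Q^\circ$ of $Y$ is a union of open subsets $\Omega\cong\Gm^a\times\mathbb A^b$, on each of which the pullback $\widetilde\cA$ of $\cA$ satisfies
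\[
\widetilde\cA(\Omega)\cong M_s\bigl(A(\Lambda,\eta;V,\ell,\omega)\bigr).
\]
The data are jointly nondegenerate, and $\rank\Lambda+\dim V=\dim G$.
\item $\Os(G)_J$ is a Goldie ring, and for an action of the finite group $\Gamma:=(Q\cap G^\circ)/Q^\circ$,
\[
\Frac\Os(G)_J\cong M_s\bigl(\Frac A(\Lambda,\eta;V,\ell,\omega)\bigr)^\Gamma .
\]
\end{enumerate}
\end{theorem}

Here $\Os_Y$ sits in $\cA$ as it does in a sheaf of differential operators, and need not be central. Part (1) is a localization theorem in the style of Beilinson and Bernstein. Part (3) is an analogue of the Gelfand--Kirillov conjecture. For enveloping algebras, that conjecture holds for solvable algebraic Lie algebras \cite{BGR,J,M1} and fails in general \cite{AOV}. Theorem~\ref{thm:solvable} is the counterpart of McConnell's structure theorem for localized primitive quotients of solvable enveloping algebras \cite{M1}, with no localization needed. We do not know whether $\Gamma$ can always be removed from (3).

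The approach of \cite{G3} is to normalize an Ore tower one variable at a time. Its difficulty is that the intermediate algebras have centers. We use these centers as geometry. They assemble into the homogeneous space $Y$, and $\Os(G)_J$ becomes an algebra of differential operators along an invariant foliation of $Y$, with coefficients in a bundle of simple algebras (Theorem~\ref{thm:model} and Proposition~\ref{prop:structure}). This step adapts reduction along abelian normal subgroups, as in Mackey theory \cite{D} and in Nghi\^em's work on enveloping algebras \cite{N}. Simplicity then forces the foliation and its connection to be given by characters of $\g$ (Lemma~\ref{lem:connection}). On a suitable open cell, such characters are differential forms with constant coefficients, and the relations \eqref{eq:family} follow.

The induction starts from reductive groups. There we need to know that a minimal cocycle forces $G^\circ$ to be a torus, which is the subject of \cite[Question~7.2]{EG}. The case of deformations of the trivial cocycle is proved in \cite{G2}. We supply a proof of the general statement by reduction modulo $p$. Theorem~\ref{thm:solvable} does not depend on it.

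Section~\ref{sec:prelim} contains the background and auxiliary lemmas. The sheaf $\cA$ is constructed in Section~\ref{sec:localization}, and the normal forms are obtained in Section~\ref{sec:normal}. Section~\ref{sec:reductive} treats reductive groups and is independent of Sections~\ref{sec:localization} and~\ref{sec:normal}.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\C$, except in parts of Section~\ref{sec:reductive}. Group actions on algebras are rational, and Lie algebras of groups are denoted by the corresponding gothic letters. An algebra $C$, of any dimension, is {\bf central simple} if it is simple and its center is the ground field. In this case every $C$-subbimodule of $C\otimes E$, for a vector space $E$, is $C\otimes E_0$ for a subspace $E_0$. We write $\Out(C)$ for the Lie algebra of derivations modulo inner derivations.

For a closed subgroup $Q\subseteq G$, taking the fiber at the base point identifies $G$-equivariant quasi-coherent sheaves on $G/Q$ with $Q$-modules. The sheaf with fiber $M$ has global sections
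\[
\Ind_Q^GM:=\{c:G\to M\text{ regular}\mid c(gq)=q^{-1}c(g)\}.
\]
If $Q\subseteq H\subseteq G$, and $G/H$ and $H/Q$ are quasi-affine, then so is $G/Q$ \cite{BHM}. A quasi-coherent sheaf on a quasi-affine variety is the localization of its module of global sections.

\subsection{Twisted function algebras}

The product of $\Os(G)_J$ is $a\cdot_Jb=a_{(1)}b_{(1)}J(a_{(2)},b_{(2)})$, and $G$ acts by left translations. For a closed normal subgroup $N$, the $N$-invariants form the algebra $\Os(G/N)_J$. The algebra $A:=\Os(G)_J$ is {\bf Galois}: if $\rho:A\to\Os(G)\otimes A$ is the coproduct, then
\begin{equation}\label{eq:galois}
\beta:A\otimes A\longrightarrow\Os(G)\otimes A,\qquad a\otimes b\longmapsto\rho(a)(1\otimes b),
\end{equation}
is bijective. In particular, $A$ has no nonzero proper $G$-stable left ideals \cite{S}.

\begin{theorem}[{\cite[Theorems~3.1, 3.5]{G1}, \cite[\S3]{G3}}]\label{thm:known}
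Let $J$ be a Hopf $2$-cocycle for $G$.
\begin{enumerate}
\item There are a closed subgroup $H$, the {\bf support} of $J$, and a minimal cocycle $J_H$ for $H$, such that $\Os(G)_J\cong\Ind_H^G\Os(H)_{J_H}$ as $G$-algebras. The center of $\Os(G)_J$ is $\Os(G/H)$.
\item $\Os(G)_J$ is simple if and only if $J$ is minimal, and it is then central simple.
\item $\Os(G)_J$ is finitely generated and semiprimitive, of Gelfand--Kirillov dimension $\dim G$.
\end{enumerate}
\end{theorem}

\subsection{Quantum differential algebras}

Let $S$ be an algebra graded by a lattice $\Lambda$. Each $\alpha\in\Hom(\Lambda,\C)$ defines an {\bf Euler derivation} $\partial_\alpha$, acting on $S_\lambda$ by $\alpha(\lambda)$. Let $V$ be a finite-dimensional vector space, let $\ell:V\to\Hom(\Lambda,\C)$ be linear, and let $\omega\in\wedge^2V^*$. Denote by $S\langle V,\ell,\omega\rangle$ the algebra obtained from $S$ by adjoining the $P_v$, with
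\[
[P_v,a]=\partial_{\ell(v)}(a)\quad(a\in S),\qquad [P_v,P_w]=\omega(v,w).
\]
The ordered monomials in a basis of $V$ form a basis over $S$. For $\beta\in V^*$, the {\bf canonical derivation} $\partial_{\alpha,\beta}$ extends $\partial_\alpha$ and sends $P_v$ to $\beta(v)$. Canonical derivations commute with one another. Set
\[
K_V:=\{v\in V\mid\ell(v)=0,\ \omega(v,V)=0\}.
\]

For a quantum torus $S=\C^\eta[\Lambda]$ we recover $A(\Lambda,\eta;V,\ell,\omega)$. The data are {\bf jointly nondegenerate} if $K_V=0$ and no $X^\lambda$ with $\lambda\ne0$ is central.

\begin{theorem}[{\cite[Lemma~2.14, Corollary~4.4, Theorems~5.2, 5.11]{G3}}]\label{thm:family}
The algebra $A(\Lambda,\eta;V,\ell,\omega)$ is a Noetherian domain, and is a twisted function algebra of a connected commutative group of dimension $\rank\Lambda+\dim V$. Its center is $\C$ if and only if it is simple, if and only if the data are jointly nondegenerate. In this case every derivation is the sum of an inner and a canonical derivation.
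\end{theorem}

The next lemma is a standard reduction; compare \cite{G2}.

\begin{lemma}\label{lem:graded}
Let $S$ be strongly graded by a lattice $\Lambda$. Assume that $S_0$ is finite-dimensional semisimple and that $S$ has no central idempotents other than $0$ and $1$. Then there are $s\ge1$, a sublattice $\Lambda_0$ of finite index, and $\eta$, such that for all $(V,\ell,\omega)$,
\[
S\langle V,\ell,\omega\rangle\cong M_s\bigl(A(\Lambda_0,\eta;V,\ell,\omega)\bigr).
\]
The canonical derivations of the two sides agree modulo inner derivations.
\end{lemma}

\begin{proof}
The invertible $S_0$-bimodules $S_\lambda$ define an action of $\Lambda$ on the simple factors of $S_0$. It is transitive, since an orbit gives a central idempotent of $S$. Let $\Lambda_0$ be the stabilizer, and let $e\in S_0$ be a primitive idempotent. Then $eS_\lambda e$ is one-dimensional for $\lambda\in\Lambda_0$ and zero otherwise, and $eSe\cong\C^\eta[\Lambda_0]$. By transitivity, a decomposition of $1\in S_0$ into orthogonal primitive idempotents extends to matrix units $e_{ij}$, homogeneous of degrees $\lambda_i-\lambda_j$. Hence $S\cong M_s(eSe)$, and $\partial_\alpha$ differs from the entrywise Euler derivation by $\ad\bigl(\sum_i\alpha(\lambda_i)e_{ii}\bigr)$. Now replace $P_v$ by $P_v-\sum_i\ell(v)(\lambda_i)e_{ii}$.
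\end{proof}

\begin{definition}\label{def:standard}
Let $D$ be a group such that $D^\circ$ is a torus, and let $\psi$ be a minimal cocycle for $D$. Grade $S:=\Os(D)_\psi$ by $X(D^\circ)$, so that $\mathfrak d$ is the space of Euler derivations. If $V$ is a $D$-module and $\ell,\omega$ are $D$-invariant, we call $S\langle V,\ell,\omega\rangle$ a {\bf standard $D$-algebra}. It is {\bf nondegenerate} if $K_V=0$. \qed
\end{definition}

\begin{lemma}\label{lem:standard}
With this notation, the following hold:
\begin{enumerate}
\item If $D^\circ\subseteq D_1\subseteq D$ and $D_1$ is diagonalizable, then $S$ is strongly graded by $X(D_1)$, and $S^{D_1}$ is finite-dimensional semisimple.
\item A nondegenerate standard $D$-algebra $C$ is finitely generated and central simple. Each of its derivations is the sum of an inner and a canonical derivation. In particular, $\Out(C)$ is abelian.
\item Every standard $D$-algebra is $C\otimes\Sym K_V$, with $C$ standard and nondegenerate.
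\end{enumerate}
\end{lemma}

\begin{proof}
(1) Surjectivity of \eqref{eq:galois}, followed by restriction to $D_1$, gives $1\in S_\lambda S$ for each $\lambda\in X(D_1)$. Thus $1\in S_\lambda S_{-\lambda}$. The algebra $S^{D^\circ}=\Os(D/D^\circ)_\psi$ is finite-dimensional semisimple by Theorem~\ref{thm:known}(3). So is its subalgebra of invariants under the finite group $D_1/D^\circ$.

(2) Apply Lemma~\ref{lem:graded}. As $S$ is simple, so is $\C^\eta[\Lambda_0]$, and the data are jointly nondegenerate. Now use Theorem~\ref{thm:family}, and the fact that a derivation of a matrix algebra acts entrywise modulo inner derivations.

(3) Choose a $D$-stable complement of $K_V$ in $V$.
\end{proof}

\subsection{Vector group actions and invariant foliations}

\begin{lemma}\label{lem:symbols}
Let $C$ be central simple and $E$ a finite-dimensional vector space. A graded subalgebra of $C\otimes\Sym E$ which contains $C$ and is stable under the derivatives $\partial_x$, $x\in E^*$, equals $C\otimes\Sym E_0$ for a subspace $E_0\subseteq E$.
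\end{lemma}

\begin{proof}
The subalgebra is $C\otimes R$, where $R\subseteq\Sym E$ is a graded subalgebra stable under derivatives. Let $E_0:=R_1$ and $p\in R_m$. All derivatives of $p$ of order $m-1$ lie in $E_0$. Hence $\partial_xp=0$ for $x\in E_0^\perp$, and $p\in\Sym E_0$.
\end{proof}

\begin{lemma}\label{lem:vector}
Let a vector group $N$ act on an algebra $A$. Set $B:=A^N$ and $E:=\{a\in A\mid\n a\subseteq\C\}$, so that $E/B\subseteq\n^*$. Then $[E,E]\subseteq B$. Assume moreover that either
\begin{enumerate}
\item $B$ is central simple, or
\item $A=\Os(G)_J$ and $N$ is a normal subgroup of $G$.
\end{enumerate}
Then the ordered monomials in elements of $E$ lifting a basis of $E/B$ form a basis of $A$ over $B$.
\end{lemma}

\begin{proof}
The inclusion $[E,E]\subseteq B$ follows from the Leibniz rule. Filter $A$ by the subspaces $\{a\mid\n^{m+1}a=0\}$. Sending $a$ to the polynomial $x\mapsto x^ma/m!$ embeds $\gr A$ in $B\otimes\Sym\n^*$ as a graded subalgebra stable under derivatives. It suffices to show that the image is $B\otimes\Sym(E/B)$. In case (1) this is Lemma~\ref{lem:symbols}. In case (2) the $N$-torsor $G\to G/N$ is trivial, since its base is affine. Hence $E/B=\n^*$.
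\end{proof}

Let $Y=G/Q$, and let $\cF\subseteq T_Y$ be a $G$-stable involutive subbundle. Its fiber at the base point is $\f/\mathfrak q$ for a $Q$-stable Lie subalgebra $\f\subseteq\g$. Call $\cF$ {\bf dense} if no proper nonempty closed subvariety of $Y$ has an $\cF$-stable ideal sheaf.

\begin{lemma}\label{lem:dense}
If $\cF$ is dense, then $[\f,\f]=[\g,\g]$, and every rational function on $G^\circ$ killed by the left-invariant vector fields in $\f$ is constant.
\end{lemma}

\begin{proof}
Let $F$ be the smallest closed subgroup whose Lie algebra contains $\f$. It contains $Q^\circ$ and is normalized by $Q$. The closed subvariety $FQ/Q$ has an $\cF$-stable ideal sheaf, so $FQ=G$ and $F=G^\circ$. The first claim is now Chevalley's theorem that a Lie subalgebra and its algebraic hull have the same derived algebra \cite[\S7]{Bo}. For the second, the stabilizer of the function under right translations is a closed subgroup, and it contains $F$.
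\end{proof}

\section{Localization of simple twisted function algebras}\label{sec:localization}

\subsection{Models}

Let $A$ be a $G$-algebra and let $Y=G/Q$ be quasi-affine. Suppose that $\Os(Y)$ is embedded equivariantly in $A$, and that $\ad f$ is locally nilpotent on $A$ for each $f\in\Os(Y)$. Then the powers of $f$ form an Ore set. The algebras $A[f^{-1}]$, for $Y_f$ affine, glue to a $G$-equivariant quasi-coherent sheaf of algebras $\cA$ on $Y$. It is a $D$-algebra in the sense of \cite[\S1.1]{BB}; that is, it is the union of the subsheaves
\[
F_{-1}:=0,\qquad F_m:=\{a\mid[\Os_Y,a]\subseteq F_{m-1}\}.
\]
The centralizer $\cC:=F_0$ of $\Os_Y$ is an equivariant sheaf of $\Os_Y$-algebras. Its fiber $C$ at the base point is a $Q$-algebra, which we call the {\bf transverse algebra}.

\begin{definition}
Such an embedding $\Os(G/Q)\subseteq A$ is a {\bf model} of $A$ if $H^0(Y,\cA)=A$, and $C$ is a nondegenerate standard $D$-algebra for a Levi subgroup $D$ of $Q$. In particular, $Q^\circ$ is then solvable. \qed
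\end{definition}

Two facts are needed to construct models. The first is obvious when $G^\circ$ is solvable, and is proved in general in Section~\ref{sec:reductive}.

\begin{proposition}\label{prop:reductive}
If a reductive group $G$ has a minimal Hopf $2$-cocycle, then $G^\circ$ is a torus.
\end{proposition}

\begin{lemma}\label{lem:quasiaffine}
Let $A=\Os(G)_J$ be simple, let $N\subseteq G$ be a normal vector subgroup, and let $H/N$ be the support of the restriction of $J$ to $\Os(G/N)$. Then $G/H$ is quasi-affine.
\end{lemma}

\begin{proof}
Let $B$ and $E$ be as in Lemma~\ref{lem:vector}, and set $Y:=G/H$. Derivations kill central idempotents, so the central idempotents of $B$ are central in $A$. Since $Z(B)=\Os(Y)$, the variety $Y$ is connected.

By \cite[Lemmas~2.5--2.7]{G3}, $Y$ has an affine open cover by sets $Y_f$, attached to normal regular elements $f\in B$, such that $B[f^{-1}]$ is the twisted function algebra of the preimage of $Y_f$ in $G/N$. Its fibers over $Y_f$ are central simple, so its center is $\Os(Y_f)$. For $z\in E$, the derivation $\ad z$ of $B$ extends to each $B[f^{-1}]$ and preserves its center. It therefore defines a vector field on $Y$. These fields form a finite-dimensional $G$-stable space $\fa$, and they commute because $[E,E]\subseteq B$. They span a $G$-stable involutive subbundle $\cF$.

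Suppose that a proper nonempty closed subvariety has an $\cF$-stable ideal sheaf. The functions vanishing on its preimage in $G/N$ form a nonzero proper ideal $I$ of $B$ with $[E,I]\subseteq I$. By Lemma~\ref{lem:vector}, $IA$ is a nonzero proper ideal of $A$, which is impossible. So $\cF$ is dense, and $[\g,\g]\subseteq\f$ by Lemma~\ref{lem:dense}.

Let $G':=[G^\circ,G^\circ]$, and let $Y'$ be the $G'$-orbit of the base point $y$. By the last inclusion, $Y'$ lies in the analytic leaf of $\cF$ through $y$. As $\fa$ is abelian, an element of $\fa$ vanishing at $y$ vanishes on this leaf. Hence a complement $\fa_1$ to the space of such elements trivializes $\cF$ along the leaf. The inclusion $T_{Y'}\subseteq\cF|_{Y'}$ is thus a regular $\fa_1$-valued $1$-form $\theta$ on $Y'$. It is injective on tangent spaces, and it is closed because $\fa_1$ is abelian.

The group $G'$ has finite fundamental group, so the pullback of $\theta$ to $G'$ equals $d\phi$ with $\phi$ regular. Right translation by $G'\cap H$ changes $\phi$ by a homomorphism from the finite group $\pi_0(G'\cap H)$ to $\fa_1$, which must vanish. Hence $\phi$ descends to a quasi-finite map $Y'\to\fa_1$, and $Y'=G'H/H$ is quasi-affine by Zariski's main theorem. Finally, $G/G'H$ is a quotient group of $G^\circ/G'$, so it is affine. Therefore $G/H$ is quasi-affine.
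\end{proof}

\begin{theorem}\label{thm:model}
If $J$ is minimal, then $A:=\Os(G)_J$ has a model.
\end{theorem}

\begin{proof}
We use induction on $\dim G$. If $G$ is reductive, take $Q=D=G$ and $V=0$, using Proposition~\ref{prop:reductive}. Otherwise, let $N$ be the center of $R_u(G)$ and let $B:=A^N$. Then $B=\Ind_H^GB_0$, where $B_0$ is a simple twisted function algebra of $H/N$. By induction, $B_0$ has a model $\Os(H/Q_0)\subseteq B_0$ with $N\subseteq Q_0$. Its transverse algebra is $C_0=S\langle V,\ell,\omega\rangle$, standard for a Levi subgroup of $Q_0/N$, which we lift to a Levi subgroup $D$ of $Q_0$.

\emph{Step 1: localization over $Y_0:=G/Q_0$.}
This variety is quasi-affine by Lemma~\ref{lem:quasiaffine}, and
\[
\Os(Y_0)=\Ind_H^G\Os(H/Q_0)\subseteq B.
\]
An element $f$ of this subalgebra takes values in a finite-dimensional subspace of $\Os(H/Q_0)$, so $\ad f$ is locally nilpotent on $B$. By Lemma~\ref{lem:vector}, $A$ is generated by $E$, and $[f,E]\subseteq B$. Hence $\ad f$ is locally nilpotent on $A$.

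Let $\mathcal B\subseteq\cA_0$ be the resulting sheaves on $Y_0$. Induction in stages gives $H^0(Y_0,\mathcal B)=B$. Since $A$ is free over $B$, also $H^0(Y_0,\cA_0)=A$. The evaluation maps $\Os(Y_0)\to\Os(H/Q_0)$ are surjective because $G/H$ is quasi-affine. So the centralizer of $\Os(Y_0)$ in $B$ is $\Ind_{Q_0}^GC_0$, and the transverse algebra of $B$ is $C_0$.

\emph{Step 2: the transverse algebra $C_1$ of $A$ over $Y_0$.}
The group $N$ acts trivially on $Y_0$, and $\cA_0^N=\mathcal B$. Taking the fiber of an equivariant sheaf is exact, so $C_1^N=C_0$. Apply Lemma~\ref{lem:vector}(1) to $C_1$, and choose a $D$-stable complement $W$ of $C_0$ in $\{c\in C_1\mid\n c\subseteq\C\}$. Then $W$ embeds in $\n^*$, its ordered monomials form a basis of $C_1$ over $C_0$, and $[W,W]+[W,C_0]\subseteq C_0$.

By Lemma~\ref{lem:standard}(2) and complete reducibility, we can correct $W$ by a $D$-linear map $W\to C_0$ so that it acts on $C_0$ by canonical derivations. These commute, so $[W,W]\subseteq Z(C_0)=\C$. Thus $C_1$ is a standard $D$-algebra built on the module $V\oplus W$. By Lemma~\ref{lem:standard}(3),
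\[
C_1=C\otimes\Sym K,\qquad K:=K_{V\oplus W},
\]
with $C$ standard and nondegenerate. In particular, $Z(C_1)=\Sym K$.

\emph{Step 3: enlarging the base.}
Since $K\cap V\subseteq K_V=0$, the projection $K\to W\subseteq\n^*$ is injective. So $N$ acts transitively, by translations, on $\operatorname{Spec}Z(C_1)=K^*$. Let $Q\subseteq Q_0$ be the stabilizer of the origin. It contains $D$ as a Levi subgroup. The variety $Y:=G/Q=G\times^{Q_0}K^*$ is affine over $Y_0$, hence quasi-affine, and
\[
\Os(Y)=\Ind_{Q_0}^GZ(C_1)\subseteq H^0(Y_0,\cA_0)=A.
\]
Let $u\in\Os(Y)$, and let $a$ be a local section of $F_m\cA_0$. For local functions $f_1,\dots,f_m$ on $Y_0$,
\[
\ad f_1\cdots\ad f_m\,[u,a]=[u,\ \ad f_1\cdots\ad f_m\,a]=0,
\]
because $u$ is central in $F_0\cA_0$. Thus $\ad u$ lowers the filtration and is locally nilpotent.

The resulting sheaf $\cA$ on $Y$ has direct image $\cA_0$, so $H^0(Y,\cA)=A$. The subalgebras $\Os(Y)$ and $\Os(Y_0)$ have the same centralizer. Hence the transverse algebra over $Y$ is $C_1/KC_1=C$, and we have a model.
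\end{proof}

\subsection{The foliation and the category of modules}

From now until the end of Section~\ref{sec:normal}, $A:=\Os(G)_J$ is simple, and we fix a model with data $Q,Y,\cA,\cC,D$ and $C=S\langle V,\ell,\omega\rangle$.

\begin{proposition}\label{prop:structure}
The variety $Y$ is connected. There is a dense $G$-stable involutive subbundle $\cF\subseteq T_Y$ such that
\[
\gr\cA=\cC\otimes_{\Os_Y}\Sym\cF.
\]
Over an affine open set, each section $\xi$ of $\cF$ has a {\bf lift} $\nabla\in F_1$ with $[\nabla,f]=\xi(f)$ for $f\in\Os_Y$. It normalizes $\cC$ and is unique modulo $\cC$.
\end{proposition}

\begin{proof}
An idempotent $e\in\Os(Y)$ satisfies $(\ad e)^3=\ad e$. Local nilpotence makes it central, so $Y$ is connected.

For $a\in F_m$, the expression $[\cdots[a,f_1],\cdots,f_m]\in\cC$ is symmetric in the $f_i$ and a derivation in each. This embeds $\gr\cA$ equivariantly in $\cC\otimes\Sym T_Y$, as a graded subalgebra stable under contraction with $1$-forms. Lemma~\ref{lem:symbols}, applied to the fiber, gives the subbundle $\cF$ and hence the lifts. By the Jacobi identity, lifts normalize $\cC$, and a commutator of lifts is a lift of the bracket. So $\cF$ is involutive.

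Let $\mathcal I$ be a nonzero proper $\cF$-stable ideal sheaf. Then $\mathcal I\cA$ is a sheaf of two-sided ideals. It is proper because $\cA$ is locally free over $\cC$, and $\cC$ is flat over $\Os_Y$ with nonzero fibers. It has nonzero global sections because $Y$ is quasi-affine. This contradicts the simplicity of $A$, so $\cF$ is dense.
\end{proof}

\begin{proposition}\label{prop:modules}
Taking global sections is an equivalence from quasi-coherent $\cA$-modules to $A$-modules.
\end{proposition}

\begin{proof}
We argue as in \cite{HS}. The localization $\mathcal M$ of an $A$-module $M$ is an $\cA$-module, and every quasi-coherent $\cA$-module is the localization of its global sections. The kernel and cokernel of $M\to H^0(Y,\mathcal M)$ have zero localization. So it suffices to show that $\mathcal M=0$ implies $M=0$.

Choose $f\in\Os(Y)$ with $Y_f$ affine and nonempty, and let $L$ be the finite-dimensional span of its $G$-translates. If $\mathcal M=0$, each $m\in M$ is killed by a power of each translate, hence by some $L^r$. But $AL^r$ is a nonzero $G$-stable left ideal, so it is $A$. Thus $m=0$.
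\end{proof}

\section{Normal forms}\label{sec:normal}

\subsection{The connection on the transverse algebra}

Regard sections of $\cC$ as $Q$-equivariant maps from open subsets of $G$ to $C$. Regard $\g$ as the space of left-invariant vector fields, and let $\f\subseteq\g$ correspond to $\cF$.

\begin{lemma}\label{lem:connection}
There is a linear map $\vartheta:\g\to\Out(C)$, vanishing on $[\g,\g]$, with the following property. Let $\nabla$ be a lift of $\xi$, let $g\in G$, and let $x\in\f$ project at $g$ to $\xi(gQ)$. Then
\[
[\nabla,c](g)=(xc)(g)+\theta(c(g))
\]
for all local sections $c$ of $\cC$, where $\theta$ is a derivation of $C$ in the class $\vartheta(x)$.
\end{lemma}

\begin{proof}
The map $c\mapsto[\nabla,c](g)-(xc)(g)$ is $\Os_Y$-linear. It therefore factors through $c(g)$ and defines a derivation $\theta$ of $C$. If $\xi(gQ)=0$, then modulo $\cC$ we have $\nabla=\sum f_i\nabla_i$ with $f_i(gQ)=0$. It follows that the class of $\theta$ depends only on $g$ and $x$, and is linear in $x$. It is independent of $g$ by equivariance. This defines $\vartheta$ on $\f$, and we view it as a left-invariant $1$-form along the distribution $\f$.

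Let $\nabla,\nabla'$ be lifts of $\xi,\xi'$. Choose local vector fields $\hat\xi,\hat\xi'$ on $G$ projecting to $\xi,\xi'$. On the pullback $\Os_G\otimes C$ of $\cC$, the derivations $\ad\nabla$ and $\ad\nabla'$ extend to $\hat\xi+\theta$ and $\hat\xi'+\theta'$. Here $\theta,\theta'\in\Os_G\otimes\Der(C)$, since $C$ is finitely generated. Their commutator is the corresponding extension for $[\nabla,\nabla']$, which is a lift of $[\xi,\xi']$. As $\Out(C)$ is abelian, we obtain
\[
\vartheta([\hat\xi,\hat\xi'])=\hat\xi\,\vartheta(\hat\xi')-\hat\xi'\,\vartheta(\hat\xi).
\]
So $\vartheta$ is closed along $\f$; that is, it kills $[\f,\f]$. By Lemma~\ref{lem:dense}, $[\f,\f]=[\g,\g]$. Any linear extension of $\vartheta$ to $\g$ will do.
\end{proof}

\subsection{The normal form on an open cell}

Let $Q_1$ be a subgroup with $Q^\circ\subseteq Q_1\subseteq Q\cap G^\circ$, contained in a Borel subgroup $B_+$ of $G^\circ$. The choice $Q_1=Q^\circ$ is always possible. Since $Y$ is connected, $\widetilde Y:=G^\circ/Q_1$ is a finite \'etale cover of $Y$. As for differential operators, the product of $\cA$ extends uniquely to its pullback $\widetilde\cA$ \cite[\S1.1]{BB}, and the description of $\gr\cA$ and of lifts persists. We keep the letters $\cC$ and $\cF$ for their pullbacks.

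\begin{theorem}\label{thm:cell}
The open $B_+$-stable-fibered cell $\Omega:=U_-B_+/Q_1\subseteq\widetilde Y$, with $U_-$ as in the proof, is isomorphic to $\Gm^a\times\mathbb A^b$, and
\[
\widetilde\cA(\Omega)\cong M_s\bigl(A(\Lambda,\eta;V',\ell',\omega')\bigr)
\]
for jointly nondegenerate data with $\rank\Lambda+\dim V'=\dim G$. If $G^\circ$ is solvable, then $\Omega=\widetilde Y$.
\end{theorem}

\begin{proof}
\emph{Step 1: coordinates.}
Write $Q_1=D_1\ltimes R_u(Q)$ with $D_1:=D\cap Q_1$. Choose a maximal torus $T$ of $B_+$ containing $D_1$. In a Levi subgroup of $G^\circ$ containing $T$, let $U_-$ be the unipotent radical of the Borel subgroup opposite to the one determined by $B_+$. Then $U_-\times B_+\to G^\circ$ is an open embedding, and it is an isomorphism if $G^\circ$ is solvable. Parametrize $U_-$ by an ordered product $u_-(y)$ of root subgroups.

Taking successive normalizers, we find a $D_1$-stable chain of subalgebras from $\Lie R_u(Q)$ to $\Lie R_u(B_+)$, each an ideal of codimension one in the next. It gives $D_1$-eigenvectors $e_1,\dots,e_k$ such that
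\[
u(x):=\exp(x_1e_1)\cdots\exp(x_ke_k)
\]
is a section of $R_u(B_+)\to R_u(B_+)/R_u(Q)$. Let $\widehat\Omega$ be the variety of triples $(y,t,x)$ with $t\in T$, and set
\[
\sigma(y,t,x):=u_-(y)\,t\,u(x).
\]
For $d\in D_1$ we have $\sigma(y,t,x)d=\sigma(y,td,d^{-1}x)$, and $\sigma$ identifies $\widehat\Omega/D_1$ with $\Omega$.

Extend the weight of each $e_i$ to a character $\chi_i$ of $T$, taking $\chi_i=1$ if the weight is trivial. The functions $x_i':=\chi_i(t)x_i$ are $D_1$-invariant. Using the coordinates $(t,y,x')$, we get
\[
\widehat\Omega=T\times\mathbb A^b,\qquad \Omega=(T/D_1)\times\mathbb A^b .
\]
Call a vector field or a form {\bf constant} if it is translation invariant for these commutative group structures.

\emph{Step 2: characters give constant forms.}
Let $\phi\in\g^*$ vanish on $[\g,\g]$. It defines a bi-invariant form on $G^\circ$. As $\sigma$ is a product of homomorphisms, $\sigma^*\phi$ is a linear combination of the $dy_j$, a constant form on $T$, and $\sum_i\phi(e_i)\,dx_i$. If $\phi(e_i)\ne0$, then $D_1$ fixes $e_i$, so $x_i=x_i'$. Hence $\sigma^*\phi$ is constant.

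Since $[\g,\g]\subseteq\f$, the bundle $\cF$ is the common kernel of such forms. Therefore $\cF|_\Omega=\Os_\Omega\otimes\fa$ for a space $\fa$ of constant vector fields. Also $\sigma^*\vartheta$ is constant, and $\Os(\Omega)^\fa=\C$ by Lemma~\ref{lem:dense}.

\emph{Step 3: the algebra $\cC(\Omega)=(\Os(\widehat\Omega)\otimes C)^{D_1}$.}
Grade $S':=(\Os(T)\otimes S)^{D_1}$ by $X(T)$. By Lemma~\ref{lem:standard}(1), it is strongly graded and $S_0'=S^{D_1}$ is finite-dimensional semisimple. Evaluation at any point of the connected variety $T$ maps $S'$ onto the simple algebra $S$. So $S'$ has no nontrivial central idempotents, and Lemma~\ref{lem:graded} applies to it. The action of $\mathfrak d$ on $S$ induces Euler derivations of $S'$.

Write $V=V_0\oplus V_1$, where $V_0:=V^{D_1}$ and $V_1$ is the sum of the other weight spaces. As $D_1$ is abelian and contains $D^\circ$, it acts trivially on $\mathfrak d$. So $\ell(V_1)=0$ and $\omega(V_0,V_1)=0$. Since $K_V=0$, the space $V_1$ is symplectic. Let $p_i,q_i\in C$ correspond to a Darboux basis of $V_1$ consisting of weight vectors. Choose $\mu_i\in X(T)$ so that
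\[
p_i':=\mu_i(t)p_i,\qquad q_i':=\mu_i(t)^{-1}q_i
\]
are $D_1$-invariant. These elements generate a Weyl algebra $\mathcal W$, and
\begin{equation}\label{eq:COmega}
\cC(\Omega)=S'\langle V_0,\ell,\omega\rangle\otimes\C[y,x']\otimes\mathcal W .
\end{equation}

\emph{Step 4: normalizing the lifts.}
Let $\xi$ run through a basis of $\fa$. Choose a lift $\nabla_\xi\in\widetilde\cA(\Omega)$, and a constant field $\hat\xi$ on $\widehat\Omega$ projecting to $\xi$. By Lemma~\ref{lem:connection}, $\ad\nabla_\xi$ acts on $\cC(\Omega)$ as $\hat\xi+\theta$, where $\theta\in(\Os(\widehat\Omega)\otimes\Der C)^{D_1}$ has class $(\sigma^*\vartheta)(\hat\xi)$. By Step 2 this class is a constant element of $\Out(C)$, so it is fixed by $D_1$.

Represent the class by a $D_1$-invariant canonical derivation $\partial_{\alpha,\beta}$. Then $\beta(V_1)=0$. By complete reducibility, $\theta-\partial_{\alpha,\beta}=\ad c$ with $c\in\cC(\Omega)$. After subtracting $c$ from $\nabla_\xi$, we have $\ad\nabla_\xi=\hat\xi+\partial_{\alpha,\beta}$. This derivation multiplies $p_i'$ and $q_i'$ by opposite scalars. Subtracting a linear combination of the $p_i'q_i'$, we arrange that $\nabla_\xi$ commutes with $\mathcal W$.

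Extend the $\nabla_\xi$ linearly to $\fa$. Each $\ad\nabla_\xi$ is now an Euler derivation on $S'$, and sends the remaining generators in \eqref{eq:COmega} to scalars. In particular, these derivations commute.

\emph{Step 5: the curvature.}
As $\fa$ is abelian, $[\nabla_\xi,\nabla_{\xi'}]$ lies in $\cC(\Omega)$. By Step 4 it is central there, so it lies in $\Os(\Omega)$. By the Jacobi identity, these commutators form a $2$-cocycle of $\fa$ with values in
\[
\Os(\Omega)=\bigoplus_{\mu\in X(T/D_1)}\mu\cdot\C[y,x'].
\]
Since $\Os(\Omega)^\fa=\C$, each $\mu\ne1$ has nonzero differential on $\fa$, and $\fa$ projects onto the space of constant fields on $\mathbb A^b$. The differential of $\mu$ is the generalized eigenvalue of $\fa$ on $\mu\cdot\C[y,x']$, so the summands with $\mu\ne1$ have no cohomology. By the polynomial Poincar\'e lemma, every class in $H^2(\fa,\C[y,x'])$ has a scalar-valued representative. Adding functions to the $\nabla_\xi$, which does not change their action on $\cC(\Omega)$, we may thus assume that $[\nabla_\xi,\nabla_{\xi'}]\in\C$.

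By Proposition~\ref{prop:structure}, the ordered monomials in the $\nabla_\xi$ form a basis of $\widetilde\cA(\Omega)$ over $\cC(\Omega)$. Hence $\widetilde\cA(\Omega)=S'\langle V',\ell',\omega'\rangle$, where $V'$ is spanned by $V_0$ and the elements $y_j,x_i',p_i',q_i',\nabla_\xi$. Lemma~\ref{lem:graded} gives the asserted form. The center of $\widetilde\cA(\Omega)$ is $Z(\cC(\Omega))^\fa=\Os(\Omega)^\fa=\C$, so the data are jointly nondegenerate.

Finally, choose $f\in\Os(Y)$ such that $Y_f$ is affine and nonempty, and its preimage $\widetilde Y_f$ lies in $\Omega$. Then
\begin{equation}\label{eq:cover}
\widetilde\cA(\Omega)[f^{-1}]=\Os(\widetilde Y_f)\otimes_{\Os(Y_f)}A[f^{-1}]
\end{equation}
is a finite module over $A[f^{-1}]$. Gelfand--Kirillov dimension is unchanged by finite extensions and by inverting a regular element with locally nilpotent adjoint action \cite[Chapters~4--5]{KL}. So $\rank\Lambda+\dim V'=\dim G$.
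\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
Take $B_+:=G^\circ$ and $Q_1:=Q\cap G^\circ$ in Theorem~\ref{thm:cell}. Then $\Omega=\widetilde Y=Y$ and $\widetilde\cA(\Omega)=A$, which gives the normal form. All groups met in the proof of Theorem~\ref{thm:model} are subquotients of $G$, so only the obvious case of Proposition~\ref{prop:reductive} is used.

Conversely, $A(\Lambda,\eta;V,\ell,\omega)$ occurs by Theorem~\ref{thm:family}. A nondegenerate cocycle on $(\mathbb Z/s)^2$ gives $M_s(\C)$, and external products give tensor products \cite[Proposition~2.1]{G3}.

Let $G$ be connected. By \cite[Theorem~4.3]{G3}, $A$ is an iterated differential Ore extension of the quantum torus spanned by the characters of $G$. So $A$ is a domain, whence $s=1$, and its units are the scalar multiples of the characters. Likewise, the units of $A(\Lambda,\eta;V,\ell,\omega)$ are the scalar multiples of the $X^\lambda$. The isomorphism therefore identifies the two quantum tori. Then $\dim V=\dim G-\rank X(G)=\dim R_u(G)$.
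\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Theorem~\ref{thm:model} and Propositions~\ref{prop:structure} and~\ref{prop:modules}. For (2), apply Theorem~\ref{thm:cell} with $Q_1=Q^\circ$, and translate $\Omega$ by $G^\circ$.

For (3), the algebra \eqref{eq:cover} is prime Noetherian, with Goldie quotient ring $M_s(\Frac A(\Lambda,\eta;V',\ell',\omega'))$. The Galois group $\Gamma$ acts on it with invariants $A[f^{-1}]$. In characteristic zero, the invariants of a finite group in a semiprime Goldie ring form a Goldie ring, and taking invariants commutes with passing to quotient rings \cite[Theorem~5.3]{Mo}. Finally, $f$ is regular in the simple ring $A$, so $A$ and $A[f^{-1}]$ have the same quotient ring.
\end{proof}

The passage to an open cell cannot be avoided in general.

\begin{example}\label{ex:GLn}
Let $n\ge2$. The group $\GL_n$ acts on $\D(\GL_n)$ by left translations, and a vector group $N$ of dimension $n^2$ acts by $\partial_{ij}\mapsto\partial_{ij}+c_{ij}$, fixing the functions. Let $G:=\GL_n\ltimes N$. As a $G$-module, $\D(\GL_n)\cong\Os(\GL_n)\otimes\Os(N)\cong\Os(G)$. The map \eqref{eq:galois} is bijective, as one sees on symbols, because $T^*\GL_n$ is a $G$-torsor. By \cite{DT}, $\D(\GL_n)\cong\Os(G)_J$ for some $J$, which is minimal since the algebra is simple.

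Suppose that $\D(\GL_n)\cong M_s(A(\Lambda,\eta;V,\ell,\omega))$. It is a domain with units $\C^\times\det^{\mathbb Z}$, so $s=1$, $\Lambda=\mathbb Z$, and $\dim V=2n^2-1$. By joint nondegeneracy, $\ker\ell$ is a hyperplane, and the radical of $\omega|_{\ker\ell}$ has dimension at most one. By parity this radical is zero, so the algebra is $\D(\Gm\times\mathbb A^{n^2-1})$. But the Hochschild homology of $\D(Z)$, for $Z$ smooth and affine, is the de Rham cohomology of $Z$ with reversed grading \cite{W}, and $H^3(\GL_n)\ne0$. This is a contradiction. \qed
\end{example}

By Theorem~\ref{thm:cell}, the group $\Gamma$ can be omitted from Theorem~\ref{thm:main}(3) whenever $Q\cap G^\circ$ lies in a Borel subgroup. The general case remains open.

\begin{question}
Is $\Frac\Os(G)_J$, for $J$ minimal, always a matrix algebra over some $\Frac A(\Lambda,\eta;V,\ell,\omega)$? \qed
\end{question}

\section{The reductive case}\label{sec:reductive}

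We prove Proposition~\ref{prop:reductive}. We reduce the twisted function algebra modulo a prime, and obtain a finite group scheme which acts on a matrix algebra and approximates $G$ in bounded degree. A Jordan-type argument then applies.

\subsection{Finite group schemes acting on matrix algebras}

Let $c(n)$ be Jordan's bound for the index of an abelian normal subgroup in a finite subgroup of $\GL_n(\C)$. In characteristic $p$ it holds for subgroups of order prime to $p$, whose representations lift to characteristic zero. Consider the nontrivial word
\[
w:=\bigl[[x_1^a,x_2^a]^b,[x_3^a,x_4^a]^b\bigr],\qquad a:=n!,\quad b:=c(n)!.
\]

\begin{lemma}\label{lem:finite}
Let $k$ be algebraically closed of characteristic $p>2$. Let $K\subseteq\GL_n$ be a finite group scheme acting on a matrix algebra $M$ over $k$, so that the Galois map $M\otimes M\to\Os(K)\otimes M$ is bijective. Then the following hold:
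\begin{enumerate}
\item $\Lie K$ has no nonzero $K$-stable subalgebra $\mathfrak s$ with nondegenerate Killing form whose Casimir element acts as the identity on $\mathfrak s$.
\item If $\Lie K$ lies in the Lie algebra of a torus, then $w$ is a law of the group scheme $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L_m,R_m$ for left and right multiplication by $m\in M$. The Galois property gives $M^K=k$, and dually an isomorphism
\begin{equation}\label{eq:dual}
\Os(K)^*\otimes M\xrightarrow{\ \cong\ }\End_k(M),\qquad x\otimes m\longmapsto R_m\circ x .
\end{equation}

(1) Let $x_i,x^i$ be dual bases of $\mathfrak s$. Each $x\in\mathfrak s$ acts as $\ad\tilde x$, with $\tilde x\in M$ unique up to adding a scalar. The element $\mu(x):=\sum_ix_i(x^i(\tilde x))$ is independent of this choice. The map $\mu$ is $K$-equivariant, and $\ad\mu(x)=x$. Hence $\sum_i\mu(x_i)\mu(x^i)\in M^K$ is a scalar. Substitute $L_{\mu(x)}=R_{\mu(x)}+x$ in this identity. By \eqref{eq:dual}, we get $\sum_ix_ix^i\in k\oplus\mathfrak s$ in $\Os(K)^*$. As $p>2$, this contradicts the PBW theorem for the restricted enveloping algebra.

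(2) The group $K^\circ$ has no subgroup $\alpha_p$, so it is diagonalizable \cite[IV, \S3, 3.7]{DG}. We have $K=K^\circ\rtimes K(k)$. Let $\Delta_0$ be the kernel of the action of $K(k)$ on the set of weights of $K^\circ$ in $k^n$. It centralizes $K^\circ$, and its index divides $n!$.

Each $\gamma\in K(k)$ acts by conjugation by a unit $\tilde\gamma\in M$, unique up to a scalar factor. A relation $\sum c_\gamma\tilde\gamma=0$ gives $\sum c_\gamma R_{\tilde\gamma}\circ\gamma=0$, so the $\tilde\gamma$ are linearly independent by \eqref{eq:dual}. For $\gamma\in\Delta_0$, the line $k\tilde\gamma$ is $K^\circ$-stable. Its weight defines a homomorphism $\Delta_0\to X(K^\circ)$. The kernel $\Delta_1$ is normal in $K(k)$ and contains $[\Delta_0,\Delta_0]$.

Each $\gamma\in\Delta_1$ of order $p$ has a unique lift with $\tilde\gamma^p=1$. The sum of these lifts is $K$-invariant, hence a scalar. By linear independence, the sum is empty. So $|\Delta_1|$ is prime to $p$, and $\Delta_1$ has an abelian normal subgroup of index at most $c(n)$. Now $a$th powers in $K$ lie in $K^\circ\times\Delta_0$, their commutators lie in $\Delta_1$, and $b$th powers in $\Delta_1$ commute.
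\end{proof}

\subsection{An integral form}

Let $G\subseteq\SL_n$ be reductive, and let $J$ be a minimal cocycle for $G$. Inflate $J$ to $\SL_n$, and now set $A:=\Os(\SL_n)_J$. Write $g$ for the matrix of coordinate functions on $\SL_n$, and $X$ for the same matrix regarded over $A$. Then $\rho(X)=gX$, the matrix $X$ is invertible, and its entries generate $A$. Let $X_i$ denote $X$ acting in the $i$th tensor factor, and let $\epsilon$ be the determinant, viewed as a covector on $(\C^n)^{\otimes n}$. The product formula gives
\begin{equation}\label{eq:rel}
X_1X_2=X_2X_1R,\qquad \epsilon X_1\cdots X_n=\epsilon',
\end{equation}
where $R=R_{21}^{-1}$ and $\epsilon'$ have scalar entries. The first relation presents the twisted polynomial ring in $n^2$ variables, which has the usual Hilbert series.

As $\SL_n/G$ is affine, there is a vector $v$ in an $\SL_n$-module $W$, with stabilizer $G$ and closed orbit $O$. The function $g\mapsto gv$ is an element $z\in W\otimes A$ with $\rho(z)=gz$. Its entries are right $G$-invariant, so multiplication by them is not affected by twisting. Thus they are central, they satisfy the equations of $O$, and the entries of $z-v$ generate the kernel of $A\to\Os(G)_J$.

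Fix $j\ge n$ bounding the degrees of the entries of $w$, as polynomials on $\SL_n^4$. A subscript $\le j$ will denote the span of the monomials of degree at most $j$ in the matrix entries. Let $m:=\dim\Os(G)_{\le j}$. This subspace is unchanged by twisting, so we can choose monomials $a_1,\dots,a_m\in A_{\le j}$ whose images in $\Os(G)_J$ are independent. Since $\Os(G)_J$ is central simple, the density theorem provides finitely many $b_{\mu l},b'_{\mu l}\in A$ such that
\begin{equation}\label{eq:density}
\sum_lb_{\mu l}\,a_\nu\,b'_{\mu l}\equiv\delta_{\mu\nu}\pmod{z-v}\qquad(1\le\mu,\nu\le m).
\end{equation}

Assume, for a contradiction, that $G^\circ$ is not a torus. Then $G$ contains a free group of rank four, so $w$ is not a law of $G$. Choose a model of $W$ over $\mathbb Z$. Take a finitely generated subring of $\C$ containing $1/2$, the entries of $R,\epsilon',v$, the coefficients of the equations of $O$, and the coefficients needed to express $X^{-1}$, $z$, and \eqref{eq:density} through the entries of $X$. By spreading out, we may enlarge it so that for each homomorphism to an algebraically closed field $k$ the following hold:
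\begin{enumerate}
\item[(a)] The equations of $O$ define the orbit of $v$, and the stabilizer $G_k$ of $v$ is smooth.
\item[(b)] $\dim\Os(G_k)_{\le j}\le m$, and $w$ is not a law of $G_k$.
\item[(c)] $\Lie G_k$ is the direct sum of the Lie algebra of a torus and of simple ideals. Each of these ideals has a nondegenerate Killing form, whose Casimir element acts on it as the identity.
\end{enumerate}
By Cassels' theorem \cite{C}, this ring embeds in $\mathbb Z_p$ for some prime $p$. Hence it lies in a discrete valuation ring $\fo\subset\C$ with uniformizer $p$ and residue field $\mathbb F_p$. Let $A_\fo\subseteq A$ be the $\fo$-algebra generated by the entries of $X$.

\begin{lemma}\label{lem:nonzero}
The algebra $A_p:=A_\fo/pA_\fo$ is nonzero.
\end{lemma}

\begin{proof}
Let $h$ denote the projection onto $\SL_n$-invariants, both in $\Os(\SL_n)$ and in $A$. It kills monomials of degree $d$ unless $d=nr$. In that case Cayley's $\Omega$-process gives
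\[
h(g^\alpha)=\frac{\det(\partial/\partial g_{ij})^r\,g^\alpha}{\prod_{i=0}^{n-1}(r+i)!/i!}.
\]
The numerator vanishes unless every row of $\alpha$ has sum $r$, and it is divisible by $\prod\alpha_{ij}!$. So $h(g^\alpha)$ is an integer divided by a product of $n$ multinomial coefficients, each with $n+1$ parts of sum at most $d+n$. By Kummer's theorem, $p^{\nu(d)}h(g^\alpha)\in\mathbb Z_{(p)}$, where $\nu(d):=n^2\lfloor\log_p(d+n)\rfloor$.

Let $e:=h(g^{\otimes d})$. Each row of $p^{\nu(d)}e$ is a $p$-integral invariant covector. By the first fundamental theorem over $\mathbb Z$ \cite{DP}, it is a $\mathbb Z_{(p)}$-linear combination of the covectors $\epsilon^{\otimes r}\tau$, $\tau\in S_d$. By \eqref{eq:rel},
\[
\epsilon^{\otimes r}\tau\,X_1\cdots X_d=(\epsilon')^{\otimes r}\tau_R,
\]
where $\tau_R$ is a product of flips and copies of $R$. The right side has entries in $\fo$. Since $h(X_1\cdots X_d)=eX_1\cdots X_d$, the map $h$ sends monomials of degree at most $d$ into $p^{-\nu(d)}\fo$.

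If $p^{-1}$ were an $\fo$-linear combination of such monomials, then $p^{-N}=h(p^{-N})\in p^{-\nu(Nd)}\fo$ for all $N$. This is impossible, as $\nu$ grows logarithmically.
\end{proof}

\subsection{Frobenius twists and the conclusion}

\begin{lemma}\label{lem:frobenius}
Over some algebraically closed field $k$ of characteristic $p$, there is a finite subgroup scheme $K\subseteq G_k$ which satisfies the hypothesis of Lemma~\ref{lem:finite}, and for which restriction $\Os(G_k)_{\le j}\to\Os(K)$ is injective.
\end{lemma}

\begin{proof}
The algebra $A_p$ inherits the coaction $\rho$, and it has polynomial growth by the first relation in \eqref{eq:rel}. By \eqref{eq:rel}, the elements $\sum_lX_{il}\otimes(X^{-1})_{li'}$ of $A_p\otimes A_p^{\rm op}$ commute and form a matrix of determinant one. They define a homomorphism $\kappa$ on $\Os(\SL_n)$, and $f\otimes b\mapsto\kappa(f)(1\otimes b)$, computed in $A_p\otimes A_p$, is inverse to $\beta$. So $A_p$ is Galois over $\mathbb F_p$.

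Let $g^{[r]}$ be obtained by raising the entries of $g$ to the power $p^r$. By the structure theorem for Hopf modules \cite{S}, there is an invertible $n\times n'$ matrix $X^{[r]}$ over $A_p$ with $\rho(X^{[r]})=g^{[r]}X^{[r]}$. An algebra of polynomial growth has invariant basis number, so $n'=n$. The matrix
\[
(X^{[r]}_1)^{-1}X_2^{-1}X^{[r]}_1X_2
\]
is coinvariant, so it belongs to the finite set $\GL_{n^2}(\mathbb F_p)$. It therefore takes the same value for some $r<r'$. Setting $Z:=X^{[r']}(X^{[r]})^{-1}$, we find that $Z_1$ commutes with $X_2$. Thus the entries of $Z$ are central, and $\rho(Z)=g^{[r']}Z(g^{[r]})^{-1}$.

Let $k$ be uncountable and algebraically closed. Choose a maximal ideal $P$ of $A_k:=A_p\otimes k$. Then $M:=A_k/P$ is simple of countable dimension, so it is central simple. The images of $z$ and $Z$ in $M$ have entries in $k$. By (a), after translating $P$ we may assume that $z$ maps to $v$.

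The Galois map induces a bijection $A_k\otimes M\to\Os(\SL_n)\otimes M$, taking $P\otimes M$ onto the right ideal generated by $\rho(P)$. This ideal is two-sided, because $\Os(\SL_n)\otimes M$ is generated by $\rho(A_k)$ and the central subalgebra $\Os(\SL_n)$. So it is $I\otimes M$, where $I$ defines the scheme-theoretic stabilizer $K$ of $P$. Thus $K$ acts on $M$, and the Galois map $M\otimes M\to\Os(K)\otimes M$ is bijective.

The group $K$ fixes $v$, so $K\subseteq G_k$. It also satisfies $g^{[r']}=\bar Zg^{[r]}\bar Z^{-1}$, where $\bar Z\in\GL_n(k)$ is the image of $Z$. These equations express each $g_{ii'}^{p^{r'}}$ in lower degree, so $K$ is finite. Hence $M$ is finite-dimensional, and is a matrix algebra.

By \eqref{eq:density}, the images of $a_1,\dots,a_m$ in $M$ are independent. The Galois map embeds $M_{\le j}\otimes M$ in $\Os(K)_{\le j}\otimes M$, so $\dim\Os(K)_{\le j}\ge m$. Injectivity of restriction now follows from (b).
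\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reductive}]
Let $K$ be as in Lemma~\ref{lem:frobenius}. The matrix coefficients of the adjoint representation have degree at most $n\le j$. So the $K$-stable subspace $\mathfrak k:=\Lie K$ of $\Lie G_k$ is $G_k$-stable, and is an ideal. By (c), $[\mathfrak k,\mathfrak k]$ is a sum of simple ideals, and it vanishes by Lemma~\ref{lem:finite}(1). Thus $\mathfrak k$ lies in the Lie algebra of a torus, and $w$ is a law of $K$ by Lemma~\ref{lem:finite}(2). The entries of $w-1$ lie in $\Os(G_k)_{\le j}^{\otimes4}$, which embeds in $\Os(K)^{\otimes4}$. Hence $w$ is a law of $G_k$, contrary to (b).
\end{proof}

\end{document}
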